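\documentclass[reqno,10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{Rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{The null condition in incompressible elastodynamics lowers Onsager's exponent to $1/4$}
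\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy balance for incompressible neo-Hookean elastodynamics on the torus, the basic model with the strong null condition. The known criteria require one third of a derivative on the velocity and the deformation gradient. We show that one quarter is enough: in every dimension $d\ge2$, weak solutions with regularity above $1/4$ satisfy the local energy balance, without a load or under any load in $L^\infty_tC^{-\gamma}_x$ with $\gamma<1/4$. In this class of loads the exponent is sharp, including the endpoint. We construct a global solution of class $C^{1,1/4}$, with a load in $L^\infty_tC^{-1/5}_x$, that dissipates energy at a positive rate at every point. Its building blocks are shear waves that form an infinite steady cascade of four-wave resonances.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

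This paper concerns an incompressible neo-Hookean body occupying $\T^d=\R^d/2\pi\Z^d$, $d\ge2$. In Lagrangian coordinates, with unit density and unit shear modulus, its motion is governed by
\begin{equation}\label{system}
\pa_{tt}y-\Delta y+\Div(p\cof\nabla y)=f,\qquad \det\nabla y=1 .
\end{equation}
Here $y$ is the deformation, $p$ is the pressure and $f$ is a load. We determine how much regularity forces a weak solution to satisfy the energy balance.

\subsection{Basic concepts and notation in incompressible elasticity}
We write
\[
v=\pa_ty,\qquad F=\nabla y,\qquad G=\cof F,\qquad \Box=\pa_{tt}-\Delta .
\]
The stored energy is $\frac12|F|^2$. The function spaces are recalled in Appendix~\ref{app}.

\begin{df}[Weak solution]
Let $0<\gamma<1$ and $f\in L^\infty(0,T;C^{-\gamma}(\T^d))$. A pair $(y,p)$ is a weak solution if $y-x$ is Lipschitz on $(0,T)\times\T^d$, $p$ is integrable, each $y(t,\cdot)$ is a bi-Lipschitz homeomorphism of $\T^d$ with $\det F=1$ a.e., and \eqref{system} holds in distributions.
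\end{df}

When $y$ is $C^1$, the homeomorphism property follows from $\det F=1$. If $v\in L^1(0,T;B^\gamma_{1,1})$, the work $f\cdot v$ is a well-defined distribution. The \emph{dissipation} $D$ is then defined by
\begin{equation}\label{balance}
\pa_t\frac{|v|^2+|F|^2}{2}+\Div\big(pG^\top v-F^\top v\big)=f\cdot v-D .
\end{equation}
For smooth solutions $D=0$.

Null conditions were introduced by Christodoulou \cite{Chr86} and Klainerman \cite{Kla86}, and were brought into elasticity by Sideris \cite{Sid96}. For \eqref{system} with $f=0$, small localized data have global classical solutions. This was proved by Sideris--Thomases \cite{ST07} in $\R^3$, and in $\R^2$ by Lei \cite{Lei16}, who isolated the strong null condition. Zhang--Zhou \cite{ZZ24} used the wave map structure of \eqref{system} to reach the critical Besov space.

Weak solutions behave differently. For a two-dimensional compressible material with a null condition, Mao--Qu \cite{MQa} constructed $C^1$ solutions that start from rest and acquire energy. In \cite{MQb} they obtained non-unique $C^{1,\alpha}$ solutions of a nonlinear Lam\'e system. Chen--Liu \cite{ChL21} constructed non-unique finite-energy solutions of a hypoviscous Eulerian version of \eqref{system}. These results raise the question of the regularity at which an elastic body stops being able to create or lose energy.

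For the Euler equations this is Onsager's problem \cite{Ons49}, and the answer is $1/3$. Conservation above this exponent is due to Eyink \cite{Eyi94} and Constantin--E--Titi \cite{CET94}, with an endpoint refinement in \cite{CCFS08}. Failure below it was proved by Isett \cite{Ise18}, building on De Lellis--Sz\'ekelyhidi \cite{DS13}; see also \cite{BDSV19,GR24}, and \cite{MQc} for the compressible equations. The same exponent gives conservation for general systems of conservation laws, including compressible elastodynamics \cite{GMS18,BGSTW19}, and for the Eulerian form of \eqref{system} \cite{HZ21}. All these criteria rest on a cubic bound for the energy flux. To our knowledge, no conservation theorem below the H\"older exponent $1/3$ was known in nonlinear elastodynamics.

\subsection{The main results}
The first theorem shows that the cubic bound is not optimal for \eqref{system}.

\begin{thm}\label{thmA}
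Let $d\ge2$, $0<\gamma<\frac14$ and $f\in L^\infty(0,T;C^{-\gamma}(\T^d))$. If a weak solution of \eqref{system} satisfies
\[
v,\,F\in L^4\big(0,T;B^{1/4}_{4,c_0}(\T^d)\big),
\]
then $D=0$. In particular, $D=0$ if $v,F\in L^4(0,T;C^\beta(\T^d))$ for some $\beta>\frac14$.
\end{thm}

For bounded functions, the class in Theorem~\ref{thmA} contains the Onsager class $L^3_tB^{1/3}_{3,c_0}$. The theorem rules out the phenomenon of \cite{MQa} above the exponent $1/4$.

\begin{co}\label{cor}
Let $f=0$, and let $y\in C^1([0,T]\times\T^d)$ be a weak solution with $v,F\in L^4(0,T;C^\beta)$ for some $\beta>\frac14$. If $y(0,x)=x$ and $v(0,x)=0$, then $y\equiv x$.
\end{co}

The second theorem shows that Theorem~\ref{thmA} fails exactly at $\beta=1/4$.

\begin{thm}\label{thmB}
For every $d\ge2$ and $\delta>0$ there is a weak solution of \eqref{system} on $\R\times\T^d$ with
\[
v,F\in C^{1/4}(\R\times\T^d),\qquad p\in C^{1/2}(\R\times\T^d),\qquad f\in L^\infty(\R;C^{-1/5}(\T^d)),
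\]
and $|v|+|F-\Id|\le\delta$, whose dissipation $D$ is a continuous function bounded below by a positive constant.
\end{thm}

Thus, for any fixed $\gamma\in[\frac15,\frac14)$, the energy balance holds for all $C^{1,\beta}$ solutions with loads in $L^\infty_tC^{-\gamma}_x$ if and only if $\beta>\frac14$.

\begin{Rmk}
The load in Theorem~\ref{thmB} is subcritical. Its work at frequency $\Lambda$ is $O(\Lambda^{-1/20})$, so there is no anomalous work in the sense of Cheskidov--Luo \cite{CL19}. The dissipation comes from the nonlinear cascade alone. Forced versions of Onsager's problem for fluids are studied in \cite{CL19,BD23,BHP23}.
\end{Rmk}

\begin{Rmk}
Theorem~\ref{thmA} includes the case $f=0$, but Theorem~\ref{thmB} does not. We do not prove that dissipative solutions exist up to the exponent $1/4$ with a zero or smooth load. We also make no claim about compressible materials, whose two wave speeds allow three-wave resonances.
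\end{Rmk}

\subsection{Difficulties and strategies}
In Lagrangian coordinates the only nonlinear term in the momentum equation is the pressure term. In Eulerian coordinates the pressure has twice the regularity of $(v,F)$, as it does for the Euler equations \cite{Ise23,CDF20}. The map $y$ is bi-Lipschitz, so both facts can be used at once. The energy flux through frequency $\la$ then becomes quartic: it is at most of size $\la\ep^4$, where $\ep$ is the amplitude at that frequency. This gives Theorem~\ref{thmA}, whose proof is short. The scaling $\la\ep^4\sim1$ is also that of the Iroshnikov--Kraichnan spectrum \cite{Kra65}.

Most of the paper is devoted to Theorem~\ref{thmB}. To saturate the quartic bound we use resonant quartets of waves of comparable frequencies at every scale. This differs from convex integration, where successive frequencies are widely separated. There are three difficulties.

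First, a resonant quartet conserves wave action as well as energy. A steady cascade must therefore carry energy upward while carrying no action, as in the Kolmogorov--Zakharov theory \cite{ZLF92}. We achieve this with frequencies $\rho^n$, where $\rho$ is the golden ratio, and with the resonance $\rho^n+\rho^n=\rho^{n+1}+\rho^{n-2}$. The choice of a sparse set of modes with prescribed resonances follows the idea of \cite{CKSTT10}. The resulting amplitudes play the role of the fixed point of the dyadic model \cite{CFP07}.

Second, each wave travels through the rough background formed by all the previous ones. As in \cite{MQa}, we adapt the building blocks to this background. The wave speed of \eqref{system} does not depend on the background, so the phases can be kept linear. The polarization must follow the whole background, while the amplitude follows it only up to frequency $\la^{1/2}$. We must also solve the amplitude equations for every background near the identity. Four auxiliary families of waves make these equations nondegenerate.

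Third, the constraint must hold exactly. We add each group of waves by composing with a Hamiltonian flow. We work on complex strips of shrinking width, as in KAM theory, so that no derivatives are lost.

\subsection{Organization of the paper}
Section~\ref{s:outline} introduces the modes and states the inductive proposition. Section~\ref{s:blocks} constructs the steady cascade, and Section~\ref{s:pert} defines the perturbation. Section~\ref{s:est} estimates the load and computes the energy flux. The main theorems are proved in Section~\ref{s:proof}. The proof of Theorem~\ref{thmA} is independent of Sections~\ref{s:outline}--\ref{s:est}.

\section{Outline of the induction scheme}\label{s:outline}

In Sections~\ref{s:outline}--\ref{s:est} we take $d=2$ and use the following notation.
\begin{itemize}
\item $k^\perp=(-k_2,k_1)$ and $k\times k'=k^\perp\cdot k'$. The dot product is bilinear on complex vectors. For a complex matrix $F$ near $\Id$ we put $G=\cof F$ and $|Gk|=(Gk\cdot Gk)^{1/2}$. Then
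\begin{equation}\label{alg}
Fk^\perp=(Gk)^\perp,\qquad Fk^\perp\cdot Gk'=(k\times k')\det F .
\end{equation}
\item For $\zeta=(\omega,k)$ we put $\br{\zeta,\zeta'}=k\cdot k'-\omega\omega'$. With $\pa=(-\pa_t,\nabla)$ we have $\Box=-\br{\pa,\pa}$.
\item The frequencies and amplitudes are
\[
\la_n=\rho^n,\qquad \ep_n=\la_n^{-1/4},\qquad\text{where }\rho=\tfrac{1+\sqrt5}2,\quad \rho+\rho^{-2}=2 .
\]
\end{itemize}

For $s\in(2\rho-2,2)$, let $e_1,\dots,e_4$ be the unit vectors with
\[
e_1+e_2=\rho e_3+\rho^{-2}e_4=(s,0)
\]
and with $e_1,e_3$ in the upper half plane. Let $e_0$ be a further unit vector, and put $e_5=\dots=e_8=e_0$. Let $r_1=\dots=r_4=1$, and let $r_5,\dots,r_8\in(1,\rho)$ be distinct. We call $(s,e_0,r_5,\dots,r_8)$ the \emph{parameters}.

A \emph{mode} is an index $j=(i,n,\sigma,\varsigma)$ with $1\le i\le8$, $n\in\Z$ and $\sigma,\varsigma=\pm$. It has \emph{family} $i$, \emph{level} $n(j)=n$, and the null vector
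\[
\zeta_j=(\omega_j,k_j)=\varsigma\, r_i\la_n\,(1,\sigma e_i).
\]
The mode $\bar j$ is obtained by reversing $\varsigma$. We write $\zeta_{i,n,\sigma}$ when $\varsigma=+$. Modes are \emph{collinear} if their vectors $k_j$ are all parallel. The null vectors satisfy the relations
\begin{align}
\zeta_b+\zeta_{\bar b}+\zeta_j&=\zeta_j,\tag{T}\\
\zeta_{i,n,+}+\zeta_{i,n,-}&=\zeta_{l,n,+}+\zeta_{l,n,-}\qquad(i\ne l,\quad i,l\le4),\tag{R}\\
\zeta_{1,n,\sigma}+\zeta_{2,n,\sigma}&=\zeta_{3,n+1,\sigma}+\zeta_{4,n-2,\sigma}.\tag{C}
\end{align}
A non-collinear triple $a,b,c$ is \emph{resonant} if $\zeta_a+\zeta_b+\zeta_c=\zeta_j$ is a rearrangement of one of these relations or of its negative.

\begin{lm}[Geometric lemma]\label{geom}
For almost all parameters, the lines $\R e_0,\dots,\R e_4$ are distinct and the following holds. Let $a,b,c$ be a non-collinear triple with $|\omega_a|\le|\omega_b|\le|\omega_c|$, and let $\zeta=(\omega,k)=\zeta_a+\zeta_b+\zeta_c$. Then $|k|\gtrsim|\omega_a|$. If the triple is not resonant, then also
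\[
|\br{\zeta,\zeta}|\,|k|\gtrsim|\omega_a|\,|\omega_c|^2 .
\]
\end{lm}

We next write down the amplitude equations on a constant background $F$. Put
\begin{equation}\label{tau}
\tau_{abc}(F)=\frac{\br{\zeta_a,\zeta_b}\,(k_a\times k_b)^2\,\big(k_c\times(k_a+k_b)\big)^2}{|G(k_a+k_b)|^2},
\end{equation}
with $\tau_{abc}=0$ when $k_a\parallel k_b$. Given real numbers $\mu_1,\dots,\mu_8$ and a mode $j$ of family $i$ and level $m$, put
\begin{equation}\label{E}
\cE_j(F,\psi)=\mu_i\la_m^{3/2}|Gk_j|^2\psi_j+\sum_{\zeta_a+\zeta_b+\zeta_c=\zeta_j}\tau_{abc}(F)\,\psi_a\psi_b\psi_c .
\end{equation}
The sum is over ordered triples. By Lemma~\ref{geom}, only resonant triples contribute.

\begin{lm}[Steady cascade]\label{cascade}
There are parameters as in Lemma~\ref{geom}, real numbers $\mu_i$ and $\vartheta$, and bounded holomorphic functions $A_1,\dots,A_8$ on a complex neighbourhood $\mathcal U$ of $\Id$, such that
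\[
\alpha_j(F)=\la_n^{-9/4}e^{\ii n\vartheta}A_i(F),\qquad \alpha_{\bar j}(F)=\overline{\alpha_j(\bar F)},\qquad j=(i,n,\sigma,+),
\]
satisfy $\cE_j(F,\alpha(F))=0$ for every $j$. Let $\alpha^N$ be obtained from $\alpha$ by deleting the levels above $N$. Then, for real $F\in\mathcal U$,
\begin{equation}\label{flux}
\sum_j\ii\,\omega_j\,\overline{\alpha^N_j(F)}\;\cE_j(F,\alpha^N(F))=-\mathcal D(F),
\end{equation}
where $\mathcal D$ is continuous, independent of $N$, and bounded below by a positive constant.
\end{lm}

The numbers $\mu_i$ are realized by moving the wave vectors slightly off the cone. Choose $s_i\in\R^2$ with
\[
2r_ie_i\cdot s_i=\mu_i,\qquad s_1+s_2=\rho^{1/2}s_3+\rho^{-1}s_4 .
\]
This is possible because $e_1^\perp$ and $e_2^\perp$ span the plane. For $i\ne1$, round $r_i\la_ne_i+\la_n^{1/2}s_i$ to a point $\tilde k_{i,n}\in\Z^2$. Then put $\tilde k_{1,n}=\tilde k_{3,n+1}+\tilde k_{4,n-2}-\tilde k_{2,n}$. For $j=(i,n,\sigma,\varsigma)$ define
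\[
\tilde k_j=\sigma\varsigma\,\tilde k_{i,n},\qquad \phi_j=\tilde k_j\cdot x-\omega_jt .
\]
For $n\ge0$ we have
\begin{equation}\label{detune}
\tilde k_j=k_j+O(\la_n^{1/2}),\qquad |\tilde k_j|^2-\omega_j^2=\mu_i\la_n^{3/2}+O(\la_n).
\end{equation}
Moreover, $\phi_a+\phi_b+\phi_c=\phi_j$ for every resonant triple with sum $\zeta_j$.

We construct approximate solutions $(y_n,p_n)$, starting from $(y_n,p_n)=(x,0)$ for $n<n_0$. Write $v_n,F_n,G_n$ for the associated fields, and
\[
f_n=\Box y_n+G_n\nabla p_n,\qquad \sF_n=F_{\lfloor n/2\rfloor},\qquad \Omega_n=\{(t,x)\in\mathbb C^3:|\im(t,x)|<\la_n^{-1}\}.
\]
The waves of level $m\ge n_0$ are
\begin{equation}\label{Z}
Z_j=\la_m\,|(\cof\sF_m)k_j|\;\alpha_j(\sF_m)\,e^{\ii\phi_j},\qquad n(j)=m .
\end{equation}
We put $Z_j=0$ if $n(j)<n_0$. Finally, we set
\[
\psi^n_j=\frac{Z_j}{\la_{n(j)}|G_{n-1}k_j|},
\]
and we let $\cE^n_j$ be the sum of the terms of \eqref{E} whose factors $\psi$ have highest level $n$.

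\begin{pp}[Inductive proposition]\label{induct}
For every sufficiently large $n_0$ there are $(y_n,p_n)$, $n\ge n_0$, with $\det F_n=1$ and $F_n\in\mathcal U$, such that $y_n-x$ and $p_n$ are holomorphic on $\Omega_n$, periodic in $x$, and real for real $(t,x)$. On $\Omega_n$ they satisfy
\begin{gather}
\la_n|y_n-y_{n-1}|+|F_n-F_{n-1}|\lesssim\ep_n,\qquad |p_n-p_{n-1}|\lesssim\ep_n^2,\qquad|\pa F_n|\lesssim\la_n\ep_n,\label{Pa}\\
v_n-v_{n-1}=\sum_{n(j)=n}\omega_jF_{n-1}k_j^\perp\psi^n_j+O(\ep_n^2),\label{Pb}\\
f_n-f_{n-1}=\Div\Sigma_n\quad\text{with $\Sigma_n$ periodic and }|\Sigma_n|\lesssim\ep_n^2,\label{Pc}\\
f_n-f_{n-1}=\sum_j\frac{\ii F_{n-1}k_j^\perp}{|G_{n-1}k_j|^2}\,\cE^n_j(F_{n-1},\psi^n)+O(\la_n^{1/8}).\label{Pd}
\end{gather}
The constants do not depend on $n$ or $n_0$.
\end{pp}

The main terms in \eqref{Pd} have size $\la_n^{1/4}$. By Lemma~\ref{cascade} they cancel, up to acceptable errors, when summed over $n$.

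\section{Construction of the building blocks}\label{s:blocks}

\subsection{Proof of the geometric lemma}
As $s\to2$, all of $e_1,\dots,e_4$ tend to $(1,0)$. As $s\to2\rho-2$, we have $e_3\to(1,0)$ and $e_4\to(-1,0)$, while $e_1,e_2$ tend to two different vectors off the first axis. Hence none of the products $e_i\cdot e_l$, $0\le i<l\le4$, is constant. In particular, the five lines are distinct for almost all parameters.

Write $\zeta_j=\omega_j(1,\nu_j)$ and $t_j=1/\omega_j$. Then
\[
\br{\zeta,\zeta}=-2\omega_a\omega_b\omega_c\,S,\qquad S=t_a(1-\nu_b\cdot\nu_c)+t_b(1-\nu_a\cdot\nu_c)+t_c(1-\nu_a\cdot\nu_b).
\]

\emph{Step 1: exact relations.} In this step the triple is not ordered. Consider the equations $S=0$, together with those obtained by replacing one of $t_a,t_b,t_c$ by zero. These are countably many analytic equations for the parameters. Outside a null set, only those that hold identically are satisfied. We determine them.
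\begin{enumerate}
\item If $\nu_a=\nu_b$, then $S=(t_a+t_b)(1-\nu_a\cdot\nu_c)$. So $b=\bar a$, which is (T).
\item If $\nu_a=-\nu_b$, then $S=t_a+t_b+2t_c+(t_a-t_b)\nu_a\cdot\nu_c$. So $t_a=t_b=-t_c$, which is (R).
\item If the three lines are distinct and $\nu_c=\pm e_0$, then $S$ depends on $e_0$ through the nonconstant term $-(t_a\nu_b+t_b\nu_a)\cdot\nu_c$. There is no identity.
\item Suppose the three lines are distinct and are among $\R e_1,\dots,\R e_4$. Label the families by $a,b,c$ as well. The curve $s\mapsto(X,Y,W)=(e_b\cdot e_c,\,e_a\cdot e_c,\,e_a\cdot e_b)$ lies on the surface $X^2+Y^2+W^2-2XYW=1$. On a line contained in this surface one coordinate is constant, as the cubic term shows. So the curve lies on no line, and satisfies at most one affine relation.

With $(x_1,\dots,x_4)=(1,1,-\rho,-\rho^{-2})$ we have $\sum x_i(1,e_i)=0$. This gives one such relation, namely $S=0$ with $t_a=1/x_a$ and $\nu_a=e_a$, and likewise for $b,c$. Any other relation is a multiple of it. Thus $\sigma_b\sigma_ct_a=\kappa/x_a$ cyclically, and $\sum t_a=\kappa\sum1/x_a$, for some $\kappa\ne0$. If the signs $\sigma$ were not all equal, two of the numbers $1/x_i$ would add up to zero, which is false. So they are equal, and we obtain (C).
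\end{enumerate}
We may also assume that $k\ne0$ for every non-collinear triple. This is clear if two modes are collinear. Otherwise $k=0$ would determine $\nu_a\cdot\nu_b$ in terms of the frequencies, which happens only on a null set.

\emph{Step 2: lower bounds.} Now let $|\omega_a|\le|\omega_b|\le|\omega_c|$. From any sequence of triples we can extract one in which the families and signs are fixed, and each of $\omega_a/\omega_b$ and $\omega_b/\omega_c$ is constant or tends to zero.

Suppose $\omega_bS\to0$ along such a sequence. If $\omega_a/\omega_b\to0$, then $\nu_b=\nu_c$, and so $c=\bar b$ eventually. If $\omega_a/\omega_b$ is constant, the limit is one of the equations of Step~1. In both cases the triples are eventually resonant. Hence non-resonant triples satisfy $|\br{\zeta,\zeta}|\gtrsim|\omega_a\omega_c|$.

In the same way, $|k|\gtrsim|\omega_c|$ unless $k_b+k_c=0$. In that last case $|k|=|\omega_a|$, and either $c=\bar b$ or $\omega_b=\omega_c$. If $\omega_b=\omega_c$, then $\br{\zeta,\zeta}=-4\omega_b(\omega_a+\omega_b)$. This is comparable to $\omega_c^2$ in absolute value unless $\omega_a=-\omega_b$, which is (R). The lemma follows.\qed

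\subsection{Proof of Lemma~\ref{cascade}}
We compute the coefficients of the three types of resonance.

\emph{Type} (T). If $b$ and $j$ are not collinear, the coefficient of $\psi_j\psi_b\psi_{\bar b}$ in $\cE_j$ is
\[
2\br{\zeta_j,\zeta_b}(k_j\times k_b)^4\big(|G(k_j+k_b)|^{-2}-|G(k_j-k_b)|^{-2}\big).
\]
With $m=n(j)$ and $l=n(b)$, it is $O(\la_m^5\la_l^5\min(\la_m,\la_l)\max(\la_m,\la_l)^{-3})$. So, if $|\psi_a|\lesssim\la_{n(a)}^{-9/4}$ for all $a$, this term contributes
\begin{equation}\label{size}
O\big(\min(\la_m,\la_l)\,\ep_m\ep_l^2\big)
\end{equation}
to $\la_m^{-1}\cE_j$. In particular the series \eqref{E} converges. The remaining terms of $\la_m^{-1}\cE_j$ are bounded in number, involve only levels within distance three of $m$, and satisfy \eqref{size} with $l=m$.

Adding the two modes with $\omega_b>0$ and $k_b=\pm k$ gives the real coefficient
\[
\mathfrak m(k_j,k;F)=4(k_j\times k)^4(k_j\cdot k)\big(|G(k_j+k)|^{-2}-|G(k_j-k)|^{-2}\big).
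\]
It is symmetric and homogeneous of degree $8$ in the two vectors. We put
\[
B_{il}(F)=\sum_{n\in\Z}\la_n^{-9/2}\,\mathfrak m(r_ie_i,r_l\la_ne_l;F),
\]
with $B_{il}=0$ if $e_i=e_l$.

We claim that the blocks $(B_{il})_{i\le4<l}$ and $(B_{li})_{i\le4<l}$ are invertible at $F=\Id$ for almost all parameters. Let $\chi_i$ be the angle between $e_i$ and $e_0$. Then
\[
\mathfrak m(e_i,re_0;\Id)=-\frac{16\,r^6\sin^4\chi_i\cos^2\chi_i}{r^4-2r^2\cos2\chi_i+1}.
\]
By homogeneity, the entries of the two blocks are the values at $r=r_l$ of
\[
\sum_n\la_n^{-\kappa}\,\mathfrak m(e_i,r\la_ne_0;\Id),\qquad \kappa=\tfrac92\ \text{ or }\ \tfrac72 .
\]
These functions of $r$ are meromorphic on $\mathbb C\setminus\{0\}$, with poles at $\pm\la_ne^{\pm\ii\chi_i}$. For almost all $(s,e_0)$, the poles for $i=1,\dots,4$ are present and are all different. The four functions are then linearly independent. So the two determinants are nonzero analytic functions of $r_5,\dots,r_8$, which proves the claim.

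\emph{Type} (R). For $i\ne l$ with $i,l\le4$, the coefficient at level zero is
\[
R_{il}(F)=2(e_i\times e_l)^4\Big(\frac{1+e_i\cdot e_l}{|G(e_i+e_l)|^2}+\frac{1-e_i\cdot e_l}{|G(e_i-e_l)|^2}\Big).
\]
It is symmetric in $i,l$, and $R_{il}(\Id)>0$. We put $R_{il}=0$ for all other pairs.

\emph{Type} (C). Denote the four vectors of (C) with $n=0$ by $\zeta_1,\dots,\zeta_4$. The coefficient is the same in the equations for all four modes. It equals
\begin{align*}
\mathcal C(F)={}&2\,\frac{\br{\zeta_1,\zeta_2}(k_1\times k_2)^2(k_3\times k_4)^2}{|G(k_1+k_2)|^2}
-2\,\frac{\br{\zeta_1,\zeta_3}(k_1\times k_3)^2(k_2\times k_4)^2}{|G(k_1-k_3)|^2}\\
&-2\,\frac{\br{\zeta_1,\zeta_4}(k_1\times k_4)^2(k_2\times k_3)^2}{|G(k_1-k_4)|^2}.
\end{align*}
As $s\to2\rho-2$, the first term tends to zero and the other two have positive limits. Hence $\mathcal C(\Id)\ne0$ for almost every $s$. We now fix parameters with all the properties above.

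\emph{Solving the equations.} Let $F$ be real, and write $A_i=\sqrt{I_i}\,e^{\ii\theta_i}$ with $\theta_1=\theta_5=\dots=\theta_8=0$. Put
\[
\Gamma=\rho^{9/4}\,\mathcal C(F)\,A_3A_4\bar A_1\bar A_2\,e^{-\ii\vartheta}.
\]
The quartet (C) with index $n$ contributes $\la_n^{-1}\Gamma$ to $\bar\alpha_j\cE_j$ for its modes in families $1$ and $2$. It contributes $\la_n^{-1}\bar\Gamma$ for its modes in families $3$ and $4$. For $j=(i,n,\sigma,+)$ we thus find
\begin{equation}\label{reduced}
\la_n\bar\alpha_j\cE_j=\Big(\mu_ir_i^2|Ge_i|^2+\sum_lB_{il}I_l\Big)I_i+\sum_lR_{il}A_l^2\bar A_i^2+\Gamma_i,
\end{equation}
where $(\Gamma_1,\dots,\Gamma_8)=(\Gamma,\Gamma,\rho\bar\Gamma,\rho^{-2}\bar\Gamma,0,0,0,0)$.

The imaginary parts of \eqref{reduced} vanish for $i\ge5$. For $i\le4$ they add up to zero, since $\rho+\rho^{-2}=2$. We therefore have eleven equations: the eight real parts, divided by $I_i$, and the imaginary parts for $i=2,3,4$. The eleven unknowns are $I_1,\dots,I_8$ and $\theta_2,\theta_3,\theta_4$.

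Take $F=\Id$, $\vartheta=0$, $\theta=0$, $I_1=L$ and $I_2=\dots=I_8=1$, where $L$ is large. The imaginary equations hold. We define $\mu_i$ so that the real equations hold. At this point the derivative of the imaginary equations in $I$ is zero. Their derivative in $\theta$ is
\[
-2L\operatorname{diag}(R_{21},R_{31},R_{41})+O(L^{1/2}),
\]
which is invertible. The derivative of the real equations in $I$ consists of $4\times4$ blocks. The lower right block is zero and the two off-diagonal blocks are invertible, so this derivative is invertible too.

The analytic implicit function theorem gives a solution for $(F,\vartheta)$ near $(\Id,0)$. Since $|\Gamma|\approx L^{1/2}$, it satisfies $\pa_\vartheta\theta=O(L^{-1/2})$ at the base point. Hence $\pa_\vartheta\im\Gamma\ne0$ there. We fix a small $\vartheta$ with $\im\Gamma(\Id)<0$, and extend the $A_i$ holomorphically in $F$.

\emph{The flux.} For $n(j)\le N$, the quantity $\cE_j(F,\alpha^N)$ is minus the sum of the deleted terms. The series \eqref{flux} converges absolutely by \eqref{size}. Pairing $j$ with $\bar j$, and adding the two values of $\sigma$, it equals
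\[
4\sum\omega_j\im\big(\bar\alpha_j\cdot(\text{deleted terms})\big),
\]
summed over $j=(i,n,+,+)$ with $n\le N$. Deleted terms of type (T) give real products, and no term of type (R) is deleted. The quartet (C) with index $N$ gives $(2-\rho^{-2})\im\Gamma$. Those with indices $N+1$ and $N+2$ each give $-\rho^{-2}\im\Gamma$. Therefore
\[
\mathcal D=-4(2-3\rho^{-2})\im\Gamma,
\]
which is bounded below by a positive constant if $\mathcal U$ is small.\qed

\section{Definition of the perturbation}\label{s:pert}

Fix $n\ge n_0$ and suppose that the earlier stages are complete. In this section we write
\[
(\la,\ep)=(\la_n,\ep_n),\qquad (y,p,F,G)=(y_{n-1},p_{n-1},F_{n-1},G_{n-1}),\qquad \sd=\la^{-1}\pa,
\]
and $\sd_x$ is the spatial part of $\sd$. All estimates hold on strips between $\Omega_n$ and $\Omega_{n-1}$. The widths of these two strips differ by the factor $\rho$. So, by Cauchy's estimate, we may apply a bounded number of derivatives $\sd$ to any error term without changing its order.

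\subsection{Symbols}
By \eqref{Pa} we have $|\pa\sF_m|\lesssim\la_m^{3/8}$. Hence \eqref{detune} and \eqref{Z} give
\begin{equation}\label{dZ}
|Z_j|\lesssim\ep_m,\qquad \sd Z_j=\ii\la^{-1}\zeta_jZ_j+O(\ep^2\ep_m)\qquad\text{if }n(j)=m\le n .
\end{equation}
For a mode of family $i$ and level $n$ they also give
\begin{equation}\label{boxZ}
\la^{-2}\Box Z_j=\mu_i\ep^2Z_j+O(\ep^{7/2}).
\end{equation}

Let $J$ be an unordered list of modes with levels in $[n_0,n]$. We put
\[
Z^J=\prod_{j\in J}Z_j,\qquad \zeta_J=(\omega_J,K_J)=\la^{-1}\sum_{j\in J}\zeta_j,\qquad Q_J=\br{\zeta_J,\zeta_J},\qquad w_J=\la^{-1}\min_{j\in J}\la_{n(j)} .
\]
A \emph{symbol of degree $r$} is a homogeneous polynomial $S=\sum_{|J|=r}S_J(F)Z^J$ whose coefficients are holomorphic on a fixed neighbourhood of $\Id$ and satisfy
\[
|S_J|\lesssim w_J
\]
uniformly in $n$ and $n_0$. Products of symbols are symbols, and so are their derivatives in $F$.

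Besides Proposition~\ref{induct}, we propagate the following hypothesis on $\Omega_n$:
\begin{equation}\label{H}
\begin{gathered}
\la_n^{-1}\pa F_n=(\Phi^1_n+\Phi^2_n)(F_n,Z)+\mathcal R_n,\qquad \la_n^{-1}\nabla p_n=P^2_n(F_n,Z)+\mathcal R_n',\\
|\mathcal R_n|+|\mathcal R_n'|\le M\ep_n^{5/2}.
\end{gathered}
\end{equation}
Here $\Phi^2_n$ and $P^2_n$ are symbols of degree two, and
\begin{equation}\label{Phi1}
\Phi^1_n=-\ii\sum_{n_0\le n(j)\le n}\frac{\zeta_j}{\la_n}\otimes\frac{Fk_j^\perp\otimes k_j}{\la_{n(j)}|Gk_j|}\,Z_j .
\end{equation}
The hypothesis is trivial at stage $n_0-1$. The constant $M$ is chosen in Lemma~\ref{close}. We then take $n_0$ so large that $M\ep_{n_0}^{1/2}\le1$.

Let $\sD_0$ multiply $Z^J$ by $\ii\zeta_J$, and let $\sD_q=\rho^{-1}\Phi^q_{n-1}\cdot\pa_F$ for $q=1,2$. Thus $\sD_q$ raises the degree of a symbol by $q$.

\begin{lm}\label{rule}
If $S$ is a symbol of degree $r\le3$, then $S(F,Z)=O(\ep^r)$ and
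\[
\sd[S(F,Z)]=(\sD_0S+\sD_1S+\sD_2S)(F,Z)+O(\ep^{r+2}).
\]
The constants do not depend on $M$.
\end{lm}
\begin{proof}
Group the monomials by their lowest level $m$. This gives
\[
\sum_Jw_J\prod_{j\in J}\ep_{n(j)}\lesssim\sum_{m\le n}\la^{-1}\la_m\ep_m^r\lesssim\ep^r .
\]
The second assertion follows from the chain rule, \eqref{dZ}, and \eqref{H} at stage $n-1$.
\end{proof}

\subsection{The new deformation and pressure}
We shall choose $\Psi=\Psi^1+\Psi^2+\Psi^3$ and $\pi=\pi^2+\pi^3$. These are polynomials in $Z$, with coefficients evaluated at $F=F_{n-1}$, and every monomial contains a mode of level $n$. The principal part is
\[
\Psi^1=\sum_{n(j)=n}\frac{\la}{|Gk_j|}\,Z_j .
\]
The correctors $\Psi^2,\pi^2$ will be symbols of degree two. The correctors $\Psi^3,\pi^3$ will be cubic, with bounded coefficients, and will contain only modes of level at least $3n/4$. They are therefore $O(\ep\,\ep^{3/4}\ep^{3/4})=O(\ep^{5/2})$.

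With $\mathcal X=\sd_x^\perp\Psi\cdot\sd_x$, define
\[
y_n=e^{\mathcal X}y,\qquad p_n=p+\pi .
\]
Thus $y_n$ is $y$ composed with the time-one flow of $\la^{-2}\nabla^\perp\Psi(t,\cdot)$, and so $\det F_n=1$. The rescaled increment is
\begin{equation}\label{u}
u:=\la(y_n-y)=\sum_{r\ge1}\frac1{r!}\,\mathcal X^{r-1}(F\sd_x^\perp\Psi).
\end{equation}
By Cauchy's estimate the $r$-th term is $O((C\ep)^r)$, so the series converges. The cofactor map is linear in two dimensions. Hence
\begin{equation}\label{g}
g:=\la^{-1}(f_n-f_{n-1})=-\br{\sd,\sd}u+\cof(\sd_xu)\,\sd_xp+\big(G+\cof\sd_xu\big)\,\sd_x\pi .
\end{equation}

\begin{lm}\label{expand}
We have $g=g^1+(g^2+g^3)(F,Z)+O(\ep^{7/2})$, where
\[
g^1=\sum_{n(j)=n}\mu_i\ep^2\,\frac{\ii Fk_j^\perp}{|Gk_j|}\,Z_j\qquad\text{($i$ is the family of $j$)},
\]
and, for $r=2,3$,
\begin{equation}\label{gr}
g^r=\sum_{|J|=r}\Big(c_J+\ii\,Q_J\Psi_J\,FK_J^\perp+\ii\,\pi_J\,GK_J\Big)Z^J .
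\end{equation}
Here $\sum_{|J|=r}c_JZ^J$ is a symbol in which every monomial contains a mode of level $n$. For $r=2$ it is computed from $\Psi^1$ and $\Phi^1_{n-1}$ alone. For $r=3$ it does not depend on $\Psi^3$ or $\pi^3$. Moreover,
\begin{equation}\label{transport}
FK_J^\perp\cdot c_J=O(w_J^2)\qquad\text{if }|J|=2 .
\end{equation}
\end{lm}

\begin{proof}
Expand $-\br{\sd,\sd}(F\sd_x^\perp\Psi^1)$ by the Leibniz and chain rules. By \eqref{boxZ}, the terms with no derivative on $F$ add up to $g^1+O(\ep^{7/2})$. Each of the other terms contains a derivative of order $\ge0$ of some $Z_j$, and at least one factor $\sd^\kappa F$ with $|\kappa|\ge1$. By \eqref{H} and Lemma~\ref{rule}, such a factor is a sum of symbols of degrees one and two, up to $O(\ep^{5/2})$. In the part of degree one, a mode $a$ has coefficient $O((\la_{n(a)}/\la)^{|\kappa|})$. So these terms are symbols of degrees two and three, up to $O(\ep^{7/2})$.

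All the remaining terms of \eqref{g} have degree at least two. We expand them using \eqref{u}, \eqref{H} and Lemma~\ref{rule}. Products of total degree at least four are $O(\ep^4)$. Since $\Psi^3,\pi^3=O(\ep^{5/2})$, these two correctors matter only through $-\br{\sD_0,\sD_0}F\sD_{0,x}^\perp\Psi^3+G\sD_{0,x}\pi^3$. The same expression gives the contribution of $\Psi^2,\pi^2$ in degree two. This proves \eqref{gr}.

For \eqref{transport}, let $J=\{a,j\}$ with $n(a)<n=n(j)$; otherwise $w_J=1$. Then $c_J$ comes from the terms that are linear in $\Psi^1$ and have exactly one factor $\sd^\kappa F$. Those with $|\kappa|\ge2$ are $O(w_J^2)$. To find those with $|\kappa|=1$, put $\mathsf e=Fk_j^\perp/|Gk_j|$. Up to the error in \eqref{dZ},
\[
F\sd_x^\perp\Big(\frac{\la Z_j}{|Gk_j|}\Big)=\ii\,\mathsf e\,Z_j+Z_j\,F\sd_x^\perp\frac{\la}{|Gk_j|}.
\]
After applying $-\br{\sd,\sd}$, the second term gives no contribution with $|\kappa|=1$, because $\br{\zeta_j,\zeta_j}=0$. The first gives $2\la^{-1}Z_j\br{\zeta_j,\sd}\mathsf e$. This is orthogonal to $\mathsf e$, since $\mathsf e\cdot\mathsf e=1$ by \eqref{alg}. Finally $K_J=k_j/\la+O(w_J)$ and $c_J=O(w_J)$, so \eqref{transport} follows.
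\end{proof}

The vectors $FK_J^\perp$ and $GK_J$ are orthogonal. For non-collinear $J$ we define, first in degree two and then in degree three,
\begin{equation}\label{corr}
\pi_J=\ii\,\frac{GK_J\cdot c_J}{|GK_J|^2},\qquad \Psi_J=\ii\,\frac{FK_J^\perp\cdot c_J}{Q_J\,|GK_J|^2}.
\end{equation}
There are two exceptions in degree three. If $J$ contains a mode of level below $3n/4$, we put $\pi_J=\Psi_J=0$. If $J$ is resonant, we put $\Psi_J=0$. For collinear $J$ we always put $\pi_J=\Psi_J=0$.

For a non-collinear pair, $|K_J|\gtrsim1$ and $|Q_J|\gtrsim w_J$. So $\Psi^2$ and $\pi^2$ are symbols, by \eqref{transport}. For a non-collinear triple, Lemma~\ref{geom} gives $|K_J|\gtrsim w_J$, and $|Q_J||K_J|\gtrsim w_J$ if the triple is not resonant. So $\Psi^3$ and $\pi^3$ have bounded coefficients, as required. The definitions are compatible with the conjugation $j\mapsto\bar j$. Hence $y_n$ and $p_n$ are real for real $(t,x)$.

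\begin{lm}\label{close}
If $M$ is large enough, then \eqref{H} holds at stage $n$.
\end{lm}
\begin{proof}
By \eqref{u} and Lemma~\ref{rule},
\begin{equation}\label{dF}
F_n-F=\sd_xu=(\Xi^1+\Xi^2)(F,Z)+O(\ep^{5/2}),\qquad \Xi^1=-\sum_{n(j)=n}\frac{Fk_j^\perp\otimes k_j}{\la|Gk_j|}\,Z_j,
\end{equation}
where $\Xi^2$ is a symbol of degree two. Differentiate \eqref{dF}, and add \eqref{H} at stage $n-1$. Then use Taylor's formula to change the argument of the symbols from $F$ to $F_n$. This gives \eqref{H}, with $\Phi^1_n=\rho^{-1}\Phi^1_{n-1}+\sD_0\Xi^1$ as in \eqref{Phi1}, and with
\[
\Phi^2_n=\rho^{-1}\Phi^2_{n-1}+\sD_1\Xi^1+\sD_0\Xi^2-\Xi^1\cdot\pa_F\Phi^1_n,\qquad P^2_n=\rho^{-1}P^2_{n-1}+\sD_{0,x}\pi^2 .
\]
The old quadratic coefficients are only rescaled. The new ones are obtained from the explicit symbols of degree one by a bounded number of operations. So the bounds on the symbols, and their domain, are uniform in $n$.

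The new remainders are at most
\[
\rho^{-1}M\ep_{n-1}^{5/2}+C_0\ep^{5/2}=(\rho^{-3/8}M+C_0)\,\ep^{5/2},
\]
where $C_0$ does not depend on $M$. It suffices to take $M\ge C_0/(1-\rho^{-3/8})$.
\end{proof}

\subsection{The remaining coefficients}
It remains to compute the terms that \eqref{corr} does not remove.

\begin{lm}\label{model}
Let $\det F=1$.
\begin{enumerate}
\item If $J$ is collinear, then $c_J(F)=0$.
\item If $J$ is a resonant triple with sum $\zeta_j$, and $\psi_a=Z_a/(\la_{n(a)}|Gk_a|)$, then
\[
\la\,\big(Fk_j^\perp\cdot c_J(F)\big)Z^J=\ii\sum\tau_{abc}(F)\,\psi_a\psi_b\psi_c ,
\]
where the sum is over the orderings $(a,b,c)$ of $J$.
\end{enumerate}
\end{lm}

\begin{proof}
All our symbols were obtained by algebraic operations in which the remainders play no part. We can therefore evaluate them on a simpler example. Fix $F_*$ near $\Id$ with $\det F_*=1$. Start from $y=F_*x$ and $p=0$ on $\R\times\R^2$. Put
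\[
Z_j=z_j\,e^{\ii(k_j\cdot x-\omega_jt)},
\]
where the $z_j$ are independent indeterminates. Perform the stages $n_0,\dots,n$ with the same polynomials $\Psi$ and $\pi$, working in formal power series in $z$.

Now $\pa Z_j=\ii\zeta_jZ_j$ and $\Box Z_j=0$ hold exactly. The computations in Lemmas~\ref{rule}--\ref{close} show that \eqref{H} holds modulo terms of degree three in $z$. They also show that $g=(g^2+g^3)(F,Z)$ modulo terms of degree four. Moreover, $F=F_*+O(z)$.

(1) Set $z_j=0$ except for the modes on one line $\R e$. Then all correctors vanish. By induction,
\[
y_m=F_*\big(x+e^\perp h_m(t,e\cdot x)\big),\qquad \Box h_m=0 .
\]
Indeed, for such a map $Fe^\perp=F_*e^\perp$, so $|Gk_j|$ is constant. Then $\Psi^1$ is a solution of the wave equation depending only on $(t,e\cdot x)$, and its flow is a shear along $e^\perp$.

Hence $f_m=0$ at every stage, and the collinear coefficients of $g^2$ vanish at $F_*$. The other coefficients of $g^2$ vanish by \eqref{corr}. Since $F_*$ is arbitrary, $g^2=0$ whenever $\det F=1$. It follows that the collinear coefficients of $g^3$ vanish at $F_*$ too.

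(2) Return to general $z$, and write $F,G$ for $F_*,\cof F_*$. Sort the terms by their degree in $z$:
\[
y_n=Fx+u_{(1)}+u_{(2)}+u_{(3)}+\cdots,\qquad p_n=p_{(2)}+p_{(3)}+\cdots,\qquad u_{(1)}=\sum_a\ii Fk_a^\perp\psi_a .
\]
By (1), $f_n$ has no terms of degree at most two. The monomial $Z^J$ appears in its cubic part with the coefficient of $\la g^3$. By \eqref{alg},
\[
\cof\nabla u_{(1)}=\sum_cGk_c\otimes k_c^\perp\,\psi_c,\qquad \det\nabla u_{(1)}=\frac12\sum_{a,b}(k_a\times k_b)^2\psi_a\psi_b .
\]
In degree two, the constraint and the equation read
\[
G:\nabla u_{(2)}=-\det\nabla u_{(1)},\qquad \Box u_{(2)}+G\nabla p_{(2)}=0 .
\]
Thus $\Div(G^\top G\nabla p_{(2)})=\Box\det\nabla u_{(1)}$. Since $p_{(2)}$ has no collinear terms,
\[
p_{(2)}=-\sum_{k_a\not\parallel k_b}\frac{\br{\zeta_a,\zeta_b}(k_a\times k_b)^2}{|G(k_a+k_b)|^2}\,\psi_a\psi_b .
\]
The cubic part of $f_n$ is $\Box u_{(3)}+G\nabla p_{(3)}+\cof(\nabla u_{(1)})\nabla p_{(2)}$. On a resonant monomial with sum $\zeta_j$, the first term vanishes and the second is orthogonal to $Fk_j^\perp$. For the third term we use
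\[
k_c^\perp\cdot(k_a+k_b)=k_c\times k_j,\qquad Fk_j^\perp\cdot Gk_c=-k_c\times k_j .
\]
This gives $\ii\tau_{abc}\psi_a\psi_b\psi_c$ for each ordering, as claimed.
\end{proof}

\section{Estimates on the new error and the energy flux}\label{s:est}

\subsection{Proof of Proposition~\ref{induct}}
We keep the notation of Section~\ref{s:pert}. The bounds \eqref{Pa} follow from \eqref{u}, \eqref{dF}, \eqref{H} and $\pi=O(\ep^2)$. For large $n_0$ they keep $F_n$ as close to $\Id$ as we wish. Differentiating $u=\sum_{n(j)=n}\ii Fk_j^\perp Z_j/|Gk_j|+O(\ep^2)$ in time gives \eqref{Pb}.

To prove \eqref{Pc}, put $Y=\sum_{r\ge0}\mathcal X^ry/(r+1)!$. Then $\nabla Y=F+O(\ep)$, and, componentwise,
\[
y_n-y=\mathcal XY=-\la^{-2}\Div(\Psi\nabla^\perp Y).
\]
By \eqref{boxZ} and $\sd F=O(\ep)$,
\[
\la^{-2}\Box(\Psi\nabla^\perp Y)=\la^{-2}\Box(\Psi^1\nabla^\perp y)+O(\ep^2)=O(\ep^2).
\]
Next, each component of $\cof(\nabla(y_n-y))\nabla p$ is, up to sign, the divergence of a component of $y_n-y$ times $\nabla^\perp p$. This product is $O(\ep^3)$. Finally $G_n\nabla\pi=\Div(\pi G_n)$ with $\pi=O(\ep^2)$. This proves \eqref{Pc}.

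For \eqref{Pd}, recall that $g^2=0$ when $\det F=1$. The monomials of $g^3$ that contain a mode of level below $3n/4$ have total size
\[
\ep\sum_{m<3n/4}\la^{-1}\la_m\ep_m^2\lesssim\ep^{7/2}.
\]
They may be dropped, or replaced by their components along $FK_J^\perp$. Among the other monomials, \eqref{corr} and Lemma~\ref{model}(1) leave only the resonant ones, and of these only the component along $FK_J^\perp$. Lemma~\ref{model}(2) identifies these components with the cubic terms in \eqref{Pd}. The linear terms in \eqref{Pd} add up to $\la g^1$. Since $\la\ep^{7/2}=\la^{1/8}$, the proof is complete.\qed

\subsection{Estimates on the load}
From now on $(t,x)$ is real and constants may depend on $n_0$. By \eqref{Pa}, \eqref{Pb} and Cauchy's estimate, $(y_n,p_n)$ converges to a pair $(y,p)$. The fields $v_n,F_n$ are bounded in $C^{1/4}(\R\times\T^2)$ and $p_n$ is bounded in $C^{1/2}$. All three converge uniformly. We define
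\[
f=\Box y+\Div(pG)=\lim_{N\to\infty}f_N .
\]
The part of $f_N$ that is waiting for higher levels to cancel it is
\[
h_N=\sum_{n_0\le n(j)\le N+1}H_{N,j}(\sF_{n(j)})\,e^{\ii\phi_j},\qquad H_{N,j}(F)=\frac{\ii Fk_j^\perp}{|Gk_j|^2}\,\cE_j(F,\alpha^N(F)).
\]
By Lemma~\ref{cascade} and \eqref{size}, we have on $\mathcal U$
\begin{equation}\label{Hbound}
|H_{N,j}|\lesssim\la_m^{3/4}\ep_N^2,\qquad m=n(j)\le N+1 .
\end{equation}

\begin{lm}\label{load}
The fields $f_N-h_N$ are bounded in $L^\infty(\R;C^{-1/5})$ and converge to $f$ in distributions. In particular, $f\in L^\infty(\R;C^{-1/5})$.
\end{lm}

\begin{proof}
Sum \eqref{Pd} over $n\le N$. Consider a term of $\cE_j$ with $n(j)=m$, whose size is given by \eqref{size}. The matrices $F_{n-1}$ and $\sF_{n(a)}$ on which it depends differ from $\sF_m$ by $O(\min(\la_m,\la_l)^{-1/8})$. Replacing all of them by $\sF_m$ turns $\psi_a^n$ into $\alpha_a(\sF_m)e^{\ii\phi_a}$. The total error is at most a constant times
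\[
\sum_{m,l\le N+1}\min(\la_m,\la_l)^{7/8}\ep_m\ep_l^2\lesssim\la_N^{1/8}.
\]
The terms of $h_N$ with a factor of level below $n_0$ have a bounded sum, by \eqref{size}. So do the finitely many terms of \eqref{Pd} with $n(j)<n_0$. Hence
\begin{equation}\label{sup}
\|f_N-h_N\|_{L^\infty}\lesssim\la_N^{1/8}.
\end{equation}

Next, integrate by parts once in each term of $h_N$, using \eqref{Hbound} and $|\nabla\sF_m|\lesssim\la_m^{3/8}$. This gives
\begin{equation}\label{hdiv}
h_N=\Div O(\ep_N^2)+O(\la_N^{-3/8}).
\end{equation}
In particular, $h_N\to0$ in distributions.

Let $P_\Lambda$ be a spatial Littlewood--Paley projection, and choose $q\ge n_0$ with $\la_q\approx\Lambda^{8/5}$. If $N\le q$, then \eqref{sup} gives $\|P_\Lambda(f_N-h_N)\|_\infty\lesssim\Lambda^{1/5}$. If $N>q$, write
\[
f_N-h_N=(f_q-h_q)+h_q-h_N+(f_N-f_q).
\]
By \eqref{sup}, \eqref{hdiv} and \eqref{Pc},
\[
\|P_\Lambda(f_N-h_N)\|_\infty\lesssim\la_q^{1/8}+\Lambda\la_q^{-1/2}\lesssim\Lambda^{1/5}.\qedhere
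\]
\end{proof}

\subsection{Estimate on the energy flux}

\begin{lm}\label{work}
As $N\to\infty$, $h_N\cdot v_N\to-\mathcal D(F)$ in distributions.
\end{lm}

\begin{proof}
Fix $\eta\in C_c^\infty(\R\times\T^2)$. For a mode $j$ of level $m$, consider
\[
W_{N,j}=\iint\eta\,e^{\ii\phi_j}\,H_{N,j}(\sF_m)\cdot v_N\,dx\,dt .
\]
The factor that multiplies $e^{\ii\phi_j}$ has $C^{1/4}$ norm $O(\la_m^{3/4}\ep_N^2)$. Hence $|W_{N,j}|\lesssim(\la_m/\la_N)^{1/2}$. The terms of \eqref{flux} obey the same bound. It therefore suffices to find the behaviour of $W_{N,j}$ as $N\to\infty$ with $N-m$ fixed.

Let $q=\lfloor3N/4\rfloor$. By \eqref{Pb},
\[
v_N=v_q+\sum_{q<n(b)\le N}\omega_bF_qk_b^\perp\frac{Z_b}{\la_{n(b)}|G_qk_b|}+O(\la_N^{-3/8}).
\]
Since $|H_{N,j}|\lesssim\la_N^{1/4}$, the remainder contributes $o(1)$.

The fields $v_q$, $F_q$, $\sF_m$ and $\sF_{n(b)}$ have space-time gradients $O(\la_N^{9/16})$. The gradients of $\phi_j$, and of $\phi_j+\phi_b$ for $b\ne\bar j$, have size at least $c\la_N$. One integration by parts shows that $v_q$ and the terms with $b\ne\bar j$ contribute $O(\la_N^{1/4+9/16-1})=o(1)$.

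The term $b=\bar j$ is present only if $m\le N$. It does not oscillate, and all the matrices in it converge uniformly to $F$. Thus
\[
W_{N,j}=\iint\eta\;\ii\,\omega_j\,\overline{\alpha^N_j(F)}\;\cE_j(F,\alpha^N(F))\,dx\,dt+o(1).
\]
Summing over $j$ and using \eqref{flux} proves the lemma.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

\subsection{Proof of Theorem~\ref{thmB}}
Let $d=2$, and let $(y,p,f)$ be as in Section~\ref{s:est}. It is a weak solution with the stated regularity, by Lemma~\ref{load}. Taking $n_0$ large gives $|v|+|F-\Id|\le\delta$.

Each $(y_N,p_N)$ is smooth and volume preserving, so
\[
\pa_t\frac{|v_N|^2+|F_N|^2}2+\Div\big(p_NG_N^\top v_N-F_N^\top v_N\big)=(f_N-h_N)\cdot v_N+h_N\cdot v_N .
\]
The left side converges in distributions to the left side of \eqref{balance}. Since $v_N\to v$ in $L^\infty_tC^\beta_x$ for $\frac15<\beta<\frac14$, Lemma~\ref{load} gives $(f_N-h_N)\cdot v_N\to f\cdot v$. By Lemma~\ref{work}, \eqref{balance} holds with $D=\mathcal D(F)$. This function is continuous and bounded below by a positive constant.

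For $d\ge3$, take the deformation $(y^1,y^2,x_3,\dots,x_d)$, with the same pressure and with the load $(f,0)$.\qed

\subsection{Proof of Theorem~\ref{thmA}}
Adding a function of time to $p$ will not affect \eqref{system} or \eqref{balance}, so we take $p$ with zero spatial mean. Put
\[
\varpi(t,\ell)=\sup_{|h|\le\ell}\big\|(v,F)(t,\cdot+h)-(v,F)(t,\cdot)\big\|_{L^4},\qquad \mathcal N(t)=1+\|(v,F)(t)\|_{B^{1/4}_{4,\infty}} .
\]
Then $\mathcal N\in L^4(0,T)$ and $\varpi\lesssim\mathcal N\ell^{1/4}$. Also $\ell^{-1/4}\varpi(t,\ell)\to0$ as $\ell\to0$, for almost every $t$.

\emph{Step 1: Eulerian fields.} Let
\[
w=v\circ y^{-1},\qquad b_\alpha=(\pa_\alpha y)\circ y^{-1},\qquad q=p\circ y^{-1}.
\]
For smooth $\varphi$ we have $\frac d{dt}\int\varphi(y)\,dx=0$ and $\int\pa_\alpha(\varphi\circ y)\,dx=0$. Hence $w$ and $b_\alpha$ are divergence free. Testing $\Div w=0$ with $\varphi\circ y^{-1}$ gives
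\begin{equation}\label{Gv}
\Div(G^\top v)=0 .
\end{equation}
We also have Piola's identity $\Div G=0$.

By approximation, Lipschitz test functions are allowed in \eqref{system}. We test with $\eta(t)\nabla\varphi(y(t,x))$. The term with $\eta'$ vanishes because $\Div w=0$. For almost every $t$ we obtain
\begin{equation}\label{press}
\Delta q=\Div\Div\Big(\sum_\alpha b_\alpha\otimes b_\alpha-w\otimes w\Big)+\Div\tilde f ,
\end{equation}
where $\tilde f$ is defined by $\tilde f(\Phi)=f(\Phi\circ y)$. By (A1) and (A2) of Appendix~\ref{app}, $\tilde f$ is bounded in $C^{-\gamma}$, and $w,b_\alpha$ have $B^{1/4}_{4,\infty}$ norms $O(\mathcal N)$.

\emph{Step 2: regularity of the pressure.} We recall the argument of \cite{Ise23,CDF20}. Let $K^{il}_\Lambda=\Lambda^dK^{il}(\Lambda\,\cdot)$ be the Schwartz kernel of $P_\Lambda\Delta^{-1}\pa_i\pa_l$. It has zero integral, and $\sum_iK_\Lambda^{il}*w^i=0$. Therefore
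\[
P_\Lambda\Delta^{-1}\Div\Div(w\otimes w)(x)=\sum_{i,l}\int K^{il}_\Lambda(h)\big(w^i(x-h)-w^i(x)\big)\big(w^l(x-h)-w^l(x)\big)\,dh .
\]
The $L^2$ norm of the right side is $O(\Lambda^{-1/2}\mathcal N^2)$. The same holds for $b_\alpha$. Moreover, $\Delta^{-1}\Div\tilde f$ is bounded in $C^{1-\gamma}\subset B^{1/2}_{2,\infty}$. Using \eqref{press} and then (A1) again, we get
\begin{equation}\label{preg}
\|p(t)\|_{B^{1/2}_{2,\infty}}\lesssim\mathcal N(t)^2 .
\end{equation}

\emph{Step 3: the flux.} Let a subscript $\ell$ denote spatial mollification, and put $r_\ell(a,b)=(ab)_\ell-a_\ell b_\ell$. Mollify \eqref{system} and multiply by $v_\ell$:
\[
\pa_t\frac{|v_\ell|^2+|F_\ell|^2}2+\Div\big((pG)_\ell^\top v_\ell-F_\ell^\top v_\ell\big)=f_\ell\cdot v_\ell+(pG)_\ell:\nabla v_\ell .
\]
As $\ell\to0$, the left side converges in distributions to that of \eqref{balance}. Also $f_\ell\cdot v_\ell\to f\cdot v$, because $\gamma<\frac14$.

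By Piola's identity and \eqref{Gv},
\[
G_\ell:\nabla v_\ell=\Div(G_\ell^\top v_\ell)=-\Div r_\ell(G^\top,v).
\]
So, for a test function $\eta$,
\[
\int\eta\,(pG)_\ell:\nabla v_\ell\,dx=\int\eta\,r_\ell(p,G):\nabla v_\ell\,dx+\int\nabla(\eta p_\ell)\cdot r_\ell(G^\top,v)\,dx .
\]
Since $G$ is a polynomial in the bounded matrix $F$, its increments are controlled by $\varpi$. By (A3) and \eqref{preg},
\begin{gather*}
\|r_\ell(p,G)\|_{4/3}\lesssim\ell^{1/2}\mathcal N^2\varpi,\qquad \|\nabla v_\ell\|_4\lesssim\ell^{-1}\varpi,\\
\|\nabla(\eta p_\ell)\|_2\lesssim\ell^{-1/2}\mathcal N^2,\qquad \|r_\ell(G^\top,v)\|_2\lesssim\varpi^2 .
\end{gather*}
Both integrals are thus $O\big(\mathcal N^2(\ell^{-1/4}\varpi)^2\big)$. This bound tends to zero for almost every $t$, and is dominated by $C\mathcal N^4\in L^1(0,T)$. Hence $D=0$.\qed

\subsection{Proof of Corollary~\ref{cor}}
By Theorem~\ref{thmA}, $\int(|v|^2+|F|^2)\,dx$ is constant in time. The mean of $F$ is $\Id$, so $\int(|v|^2+|F-\Id|^2)\,dx$ is constant too. It vanishes at $t=0$, and therefore $v\equiv0$.\qed

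\appendix
\section{Besov and H\"older spaces}\label{app}
For $0<s<1$, the norm of $B^s_{q,\infty}(\T^d)$ is
\[
\|a\|_{L^q}+\sup_h|h|^{-s}\|a(\cdot+h)-a\|_{L^q}.
\]
The subspace $B^s_{q,c_0}$ consists of the functions for which the quotient tends to zero with $h$. We write $C^{-\gamma}=B^{-\gamma}_{\infty,\infty}$, with norm $\sup_\Lambda\Lambda^{-\gamma}\|P_\Lambda a\|_\infty$ taken over the inhomogeneous Littlewood--Paley projections. We use three standard facts.
\begin{itemize}
\item[(A1)] For $0<s<1$, composition with a bi-Lipschitz homeomorphism is bounded on $B^s_{q,r}$. This follows by real interpolation between $L^q$ and $W^{1,q}$.
\item[(A2)] $C^{-\gamma}$ is the dual of $B^\gamma_{1,1}$. On the torus, $B^s_{q,\infty}\subset B^\gamma_{1,1}$ for $s>\gamma$.
\item[(A3)] Let $\varpi_q(a)=\sup_{|h|\le\ell}\|a(\cdot+h)-a\|_{L^q}$. Then, as in \cite{CET94},
\[
\|\nabla a_\ell\|_q\lesssim\ell^{-1}\varpi_q(a),\qquad \|(ab)_\ell-a_\ell b_\ell\|_r\lesssim\varpi_{q_1}(a)\,\varpi_{q_2}(b)\quad\text{if }\tfrac1r=\tfrac1{q_1}+\tfrac1{q_2}.
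\]
\end{itemize}

\end{document}
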